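# The cd-index increases from marked order polytopes to marked chain polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila, Bliem and Salazar proved that the marked order polytope and the marked chain polytope of a marked poset have the same Ehrhart polynomial. Fourier recently proved that the first has no more faces than the second in each dimension. We prove that this inequality holds for every coefficient of the cd-index, and hence for all flag f-numbers and flag h-numbers. It holds throughout the Ehrhart-equivalent family of marked chain-order polytopes, with no admissibility assumption. We determine the equality case, and for Stanley's two poset polytopes we determine the smallest possible nonzero difference.

## 1. Introduction

Let $P$ be a finite poset, let $A\subseteq P$ contain all its minimal and maximal elements, and let $\lambda:A\to\mathbb R$ be order-preserving. Fix $C\subseteq P\setminus A$ and call the elements of $P\setminus C$ *nodes*. A *$C$-chain* is a chain $p_0<\dots<p_{k+1}$, with $k\ge0$, whose two ends are nodes and whose other elements lie in $C$. The *marked chain-order polytope* [FF, FFLP] is
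$$Q_C=\{x\in\mathbb R^P:\ x|_A=\lambda,\ \ x_p\ge0\ (p\in C),\ \ x_{p_0}+\dots+x_{p_k}\le x_{p_{k+1}}\text{ for all }C\text{-chains}\}.$$
Thus $Q_\varnothing$ and $Q_{P\setminus A}$ are the marked order and marked chain polytopes of [ABS]. Stanley's polytopes $\mathcal O(P)$ and $\mathcal C(P)$ [St] arise by adjoining a minimum marked $0$ and a maximum marked $1$.

### Previous results

* For integral $\lambda$, the polytopes $Q_\varnothing$ and $Q_{P\setminus A}$ have the same Ehrhart polynomial [ABS]. So do all the $Q_C$ [FFLP].
* Hibi and Li [HL] conjectured that $f_k(\mathcal O(P))\le f_k(\mathcal C(P))$ for all $k$. Fourier [Fo] proved this in 2026. More generally, he proved $f_k(Q_C)\le f_k(Q_{C'})$ when $C\subseteq C'$ are *admissible*, meaning that they are order ideals of $P\setminus A$. He also proved strictness for proper faces of dimension at least $2$ when the order and chain polytopes are not unimodularly equivalent, including a marked version. Monotonicity without admissibility is conjectured in [FFLP, Conjecture 7.10, arXiv numbering].
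* Let $X$ be the five-element poset with $p_1,p_2<q<p_3,p_4$. The polytopes $\mathcal O(P)$ and $\mathcal C(P)$ are unimodularly equivalent exactly when $P$ has no induced copy of $X$ [HL]. If $P$ has one and $|P|=n$, Goel [Go] proved the sharp bound $f_k(\mathcal C(P))-f_k(\mathcal O(P))\ge\binom{n-3}{k-2}$ for $2\le k\le n-1$.

### New results

For an $n$-polytope $Q$ and $I\subseteq\{0,\dots,n-1\}$, let $f_I$ count the chains of faces whose set of dimensions is $I$. In noncommuting variables $a,b$, put
$$\Psi(Q)=\sum_I f_I\,u_0\cdots u_{n-1},\qquad u_i=b\ \ (i\in I),\qquad u_i=a-b\ \ (i\notin I).$$
Its coefficients are the flag h-numbers. The same definition applies to any Eulerian poset, and the result is a polynomial in $c=a+b$ and $d=ab+ba$, called the *cd-index* [BK].

**Inequalities between polynomials are always coefficientwise in $c$ and $d$.** They imply the corresponding inequalities for all flag h-numbers and all $f_I$. Let $\Gamma_k$ be the cd-index of the $k$-simplex.

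**Theorem 1.** Let $C\subseteq C'\subseteq P\setminus A$ be arbitrary, and let $n=\dim Q_C=\dim Q_{C'}$.

(a) We have $\Psi(Q_C)\le\Psi(Q_{C'})$.

(b) Either an element of $GL(\mathbb Z^P)$ fixing the marked coordinates maps $Q_C$ onto $Q_{C'}$, or $n\ge3$ and
$$\Psi(Q_{C'})-\Psi(Q_C)\ \ge\ \Gamma_{n-3}\,(cd+dc).$$
In particular, the two polytopes are unimodularly equivalent if and only if they have equally many facets.

To my knowledge, part (a) is new even for $\mathcal O(P)$ and $\mathcal C(P)$. By [ABS], it applies to the Gelfand–Tsetlin and Feigin–Fourier–Littelmann polytopes. It also proves the conjecture of [FFLP] in every bounded case. Boundedness cannot simply be dropped: for $\hat0<p_1,p_2<q$ with only $\hat0$ marked, the order polyhedron has four facets and the chain polyhedron has three.

Let $\mathcal G$ be the derivation with $\mathcal G(c)=d$ and $\mathcal G(d)=cd$, and put $\operatorname{Pyr}(u)=uc+\mathcal G(u)$. The pyramid over a polytope $Q$ has cd-index $\operatorname{Pyr}(\Psi(Q))$ [ER].

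**Theorem 2.** If an $n$-element poset $P$ has an induced copy of $X$, then
$$\Psi(\mathcal C(P))-\Psi(\mathcal O(P))\ \ge\ \operatorname{Pyr}^{\,n-5}\bigl(c^3d+c^2dc+dcd+d^2c+2cd^2\bigr).$$
Equality holds for the ordinal sum of $X$ and a chain with $n-5$ elements.

Goel's bound is the specialization of Theorem 2 to face numbers.

We follow Fourier [Fo] in changing one coordinate at a time, which produces two subdivisions of a common base. The main new ingredient is that the local cd-index is superadditive for transverse subdivisions (Theorem 8). We also prove transversality without admissibility (Lemma 10). The proof of Theorem 2 adapts Goel's strategy of summing over the faces that contain a fixed 4-face.

We use the theorem of Billera and Ehrenborg [BE] that $\Psi(Q)\ge\Gamma_k\ge0$ for every $k$-polytope $Q$.

## 2. The cd-index of a function

This section presents Karu's positivity argument [Ka] (see also [EK, MY]) in the form we need.

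A *cell poset* is a finite poset $K$ with a least element $\hat0$, a rank function $r$ with $r(\hat0)=0$, and signs $[\tau:\sigma]=\pm1$ on its cover relations. We require that for all $\rho<\tau$ the signs make $\bigoplus_{\rho\le\sigma\le\tau}\mathbb R\sigma$ an exact chain complex.

Polytopal complexes are cell posets, with $\hat0=\varnothing$ and $r=\dim+1$. If $K$ is a cell poset, so is $K/\sigma=\{\tau:\tau\ge\sigma\}$, with rank $r-r(\sigma)$. Every interval $[\sigma,\tau]$ with $\sigma<\tau$ is Eulerian, so it has a cd-index $\Psi[\sigma,\tau]$. Write $\Psi_\sigma=\Psi[\hat0,\sigma]$.

For a function $w:K\to\mathbb R$ vanishing in ranks greater than $m$, define
$$\Psi^m(w)=w(\hat0)(a-b)^m+\sum_{\sigma\ne\hat0}w(\sigma)\,\Psi_\sigma\, b\,(a-b)^{m-r(\sigma)},$$
$$(D_mw)(\sigma)=\sum_{\tau\ge\sigma}(-1)^{m-r(\tau)}w(\tau),\qquad \Theta^m(w)=\Psi^m(w)\,a+\Psi^m(D_mw)\,b.$$
A subscript on $\Psi^m$ or $\Theta^m$ specifies the poset. We write $1_Z$ for the indicator function of $Z$, and $1_\sigma$ for that of $\{\sigma\}$.

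Sorting chains by their top element gives, for $\sigma\neq\hat0$,
$$\Psi^{r(\sigma)-1}(1_{<\sigma})=\Psi_\sigma,\qquad \Psi^{r(\sigma)}(1_{\le\sigma})=\Psi_\sigma a.$$
Also $D_m1_\sigma=(-1)^{m-r(\sigma)}1_{\le\sigma}$. Checking on the functions $1_\sigma$, we obtain $D_m^2=\mathrm{id}$ and $\Psi^m(D_mw)=\overline{\Psi^m(w)}$, where the bar exchanges $a$ and $b$.

Let $w_j$ be the truncation of $w$ to ranks at most $j$. For $j\ge1$ put
$$e_j(w)=D_jw_j-w_j.$$
This function vanishes in ranks at least $j$. It is fixed by $D_{j-1}=-D_j$.

**Lemma 3.** For $m\ge1$,
$$\Psi^m(w)=\Theta^{m-1}(w_{m-1})+\Psi^{m-1}(e_m(w))\,b,\tag{1}$$
$$\Theta^m(w)=\Theta^{m-1}(w_{m-1})\,c+\Psi^{m-1}(e_m(w))\,d.\tag{2}$$
Consequently, for $m\ge0$,
$$\Theta^m(w)=w(\hat0)c^{m+1}+\sum_{j=1}^m\Psi^{j-1}(e_j(w))\,d\,c^{m-j}.\tag{3}$$

*Proof.* Put $Y=\Psi^{m-1}(w_{m-1})$, $E=\Psi^{m-1}(e_m(w))$ and $N=\sum_{r(\sigma)=m}w(\sigma)\Psi_\sigma$. Then $\Psi^m(w)=Y(a-b)+Nb$ and $\overline N=N$. Hence
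$$E(a-b)=\overline{\Psi^m(w)}-\Psi^m(w)=(N-Y-\overline Y)(a-b).$$
So $N=E+Y+\overline Y$, and $\Psi^m(w)=Ya+\overline Yb+Eb$, which is (1). Both $Ya+\overline Yb$ and $E$ are fixed by the bar, so (2) follows. Iterating (2) gives (3). ∎

A *sheaf* $M$ on $K$ consists of finite-dimensional real vector spaces $M_\sigma$ and compatible linear maps $\operatorname{res}_{\tau\sigma}:M_\tau\to M_\sigma$ for $\sigma\le\tau$. For each $\rho$, the signed restriction maps make
$$C(M,\rho)=\bigoplus_{\sigma\ge\rho}M_\sigma$$
a chain complex graded by rank. Call $M$ *$m$-CM* (Cohen–Macaulay) if it vanishes in ranks greater than $m$ and every $C(M,\rho)$ has homology only in degree $m$.

For an exact sequence $0\to M'\to M\to M''\to0$, the long exact homology sequence gives the following.

* **(CM1)** If $M'$ and $M''$ are $m$-CM, so is $M$.
* **(CM2)** If $M$ and $M''$ are $m$-CM and $M'$ vanishes in rank $m$, then $M'$ is $(m-1)$-CM.
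* **(CM3)** If $M'$ is $(m-1)$-CM and $M$ is $m$-CM, then $M''$ is $m$-CM.

A sheaf concentrated in rank $m$ is $m$-CM. By (CM2), the truncation $M_{\le j}$ of an $m$-CM sheaf is therefore $j$-CM for $j\le m$.

For an order-convex set $Z\subseteq K$, let $\mathbb R_Z$ be the sheaf equal to $\mathbb R$ on $Z$, with identity maps, and zero elsewhere. If $Z'$ is down-closed in $Z$, then $0\to\mathbb R_{Z'}\to\mathbb R_Z\to\mathbb R_{Z\setminus Z'}\to0$ is exact. The sheaf $\mathbb R_{\le\sigma}$ is $r(\sigma)$-CM.

A function is *$m$-CM* if it equals $\sigma\mapsto\dim M_\sigma$ for an $m$-CM sheaf $M$. Sums of $m$-CM functions are $m$-CM.

**Lemma 4.** If $w$ is $m$-CM, then $D_mw$ is $m$-CM, and $e_j(w)$ is $(j-1)$-CM for $1\le j<m$.

*Proof.* Let $M$ realize $w$, and choose inner products on the spaces $M_\sigma$. The sheaf $J^j=\bigoplus_{r(\sigma)=j}M_\sigma\otimes\mathbb R_{\le\sigma}$ is $j$-CM. The signed adjoints of the restriction maps define a complex $0\to J^0\to\dots\to J^m$. Its stalk at $\rho$ is the adjoint of $C(M,\rho)$, so it is exact below degree $m$.

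Put $N^j=\operatorname{coker}(J^{j-1}\to J^j)$. Then $N^0=J^0$, and $0\to N^{j-1}\to J^j\to N^j\to0$ is exact for $1\le j\le m$. By (CM3), $N^j$ is $j$-CM. Its dimension function is $D_jw_j$, which proves the first claim.

Let $1\le j<m$. Given scalars $\xi_\tau$, consider the composite $N^j\to J^{j+1}\to M$, where the second map is $\xi_\tau\operatorname{res}$ on the summand indexed by $\tau$. At an element $\rho$ of rank $j$, the composite is the endomorphism
$$\sum_{\tau\text{ covers }\rho}\xi_\tau[\tau:\rho]\operatorname{res}_{\tau\rho}\operatorname{res}_{\tau\rho}^*$$
of $M_\rho$. By the CM condition, every stalk of rank less than $m$ is spanned by the images of the stalks covering it. So the endomorphism is positive definite when $\xi_\tau=[\tau:\rho]$, and its determinant is a nonzero polynomial in $\xi$.

For generic $\xi$, the map $N^j\to M_{\le j}$ is thus bijective at all elements of rank $j$. By the same spanning property it is surjective everywhere. Its kernel has dimension function $e_j(w)$ and is $(j-1)$-CM by (CM2). ∎

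Call $w$ *$m$-good* if it is $m$-CM and, when $m\ge1$, the function $e_m(w)$ is $(m-1)$-CM. By Lemma 4, if $w$ is $m$-CM then $w_{m-1}$ is $(m-1)$-good.

**Lemma 5.** (i) If $w$ is $m$-good, then $\Theta^m(w)\ge0$.

(ii) If $w$ is $m$-CM and $D_mw=w$, then $\Psi^m(w)\ge0$.

*Proof.* Use induction on $m$; the case $m=0$ is clear. Part (i) follows from (3), Lemma 4, and (ii) in smaller degrees. In (ii) we have $e_m(w)=0$, so (1) gives $\Psi^m(w)=\Theta^{m-1}(w_{m-1})\ge0$. ∎

Both hypotheses in Lemma 5 pass to the restriction of $w$ to $K/\sigma$, with $m$ replaced by $m-r(\sigma)$.

## 3. Superadditivity of the local cd-index

Let $S$ be a polytopal subdivision of a nonempty polytope $F$ of rank $m=\dim F+1$. Let $S^\circ$ be the set of *interior* cells, that is, the nonempty cells not contained in $\partial F$. Let $W_S\subseteq S^\circ$ consist of those of rank less than $m$. A *wall* is an interior cell of rank $m-1$.

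For every $\rho\in S$, the complex $C(\mathbb R_{S^\circ},\rho)$ has homology $\mathbb R$ in degree $m$ and no other homology. For $\rho=\varnothing$, it is the cellular complex of $(F,\partial F)$, shifted by one. For $\rho\neq\varnothing$, it computes with the same shift the Borel–Moore homology of the open tangent cone of $F$ at a relative interior point of $\rho$, and this cone is homeomorphic to $\mathbb R^{m-1}$. Thus
$$\mathbb R_{S^\circ}\text{ is }m\text{-CM},\qquad D_m1_{S^\circ}=1_S.\tag{4}$$
In particular $1_{W_S}$ is $(m-1)$-good, and
$$\Phi(S):=\Theta^{m-1}(1_{W_S})\ge0.$$
This is the local cd-index of [EK]. It vanishes for the trivial subdivision.

Let $R$ refine $S$. The *$S$-carrier* of a cell of $R$ is the smallest cell of $S$ containing it. For a function $w$ on $S$, let $\widehat w$ be its pullback to $R$ along the carrier map. Let $R|\sigma$ be the induced subdivision of $\sigma\in S$. For $\sigma\ne\varnothing$ we have $\widehat{1_\sigma}=1_{(R|\sigma)^\circ}$. Hence (4) shows that pullback commutes with the operators $D_j$.

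The next lemma is a version of the decomposition theorem of [EK].

**Lemma 6.** If $w$ vanishes in ranks greater than $j$, then
$$\Psi_R^j(\widehat w)-\Psi_S^j(w)=\sum_{\sigma\in S,\ 1\le r(\sigma)\le j}\Phi(R|\sigma)\,\Psi^{j-r(\sigma)}_{S/\sigma}(w).\tag{5}$$
The same formula holds with $\Theta$ in place of $\Psi$. Consequently:

* $\Psi^j_R(\widehat w)\ge\Psi_S^j(w)$ if $w$ is $j$-CM and $D_jw=w$;
* $\Theta_R^j(\widehat w)\ge\Theta_S^j(w)$ if $w$ is $j$-good.

*Proof.* Use induction on $j$; the case $j=0$ is clear. Increasing $j$ with $w$ fixed multiplies both sides of (5) on the right by $a-b$. So it suffices to treat $w=1_\sigma$ with $r(\sigma)=j$. By (1), (4) and the induction hypothesis,
$$\Psi^j_R(\widehat{1_\sigma})=\Phi(R|\sigma)+\Psi_R^{j-1}(\widehat{1_{<\sigma}})\,b=\Phi(R|\sigma)+\Psi_\sigma b+\sum_{\varnothing\ne\eta<\sigma}\Phi(R|\eta)\Psi[\eta,\sigma]\,b.$$
This is (5). Applying (5) to $w$ and $D_jw$ gives the formula for $\Theta$. The inequalities follow from Lemma 5. ∎

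For a nonempty cell $\sigma\in S$, put
$$\kappa(\sigma)=\Psi_R^{r(\sigma)-1}(\widehat{1_{<\sigma}})-\Psi_\sigma=\sum_{\varnothing\ne\eta<\sigma}\Phi(R|\eta)\,\Psi[\eta,\sigma]\ \ge0.\tag{6}$$

**Lemma 7.** If $\sigma$ is a wall of $S$, then $\mathbb R_{W_S\setminus\{\sigma\}}$ is $(m-1)$-CM and $1_{W_S}-1_\sigma$ is $(m-1)$-good. In particular $\Phi(S)\ge\Psi_\sigma d$.

*Proof.* Let $\sigma^\pm$ be the two maximal cells containing $\sigma$, so that $\sigma^+\cap\sigma^-=\sigma$. Orient them so that $\sigma$ cancels in $\partial\sigma^++\partial\sigma^-$. Form a poset $K$ by replacing $\sigma,\sigma^+,\sigma^-$ with one interior element $\sigma^*$ of rank $m$. It lies above all the remaining faces of $\sigma^\pm$, and its boundary is $\partial\sigma^++\partial\sigma^-$.

Let $\rho<\sigma$. The complex of faces of $\sigma^+$ or $\sigma^-$ that contain $\rho$ is exact, by Mayer–Vietoris. The complex of $[\rho,\sigma^*]$ embeds in it by $\sigma^*\mapsto\sigma^++\sigma^-$, with acyclic quotient $\mathbb R\sigma^+\to\mathbb R\sigma$. In the same way, $C(\mathbb R_{K^\circ},\rho)$ embeds in $C(\mathbb R_{S^\circ},\rho)$ with acyclic quotient. Any other $\rho\in K\cap S$ lies in at most one of $\sigma^\pm$, and its complexes are unchanged.

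So $K$ is a cell poset and $\mathbb R_{K^\circ}$ is $m$-CM. Its truncation is $\mathbb R_{W_S\setminus\{\sigma\}}$, which proves the first two claims on $K$. These claims involve only cells common to $K$ and $S$, so they hold on $S$. The last claim follows from Lemma 5, since $\Theta^{m-1}(1_\sigma)=\Psi_\sigma d$. ∎

Call two subdivisions $S,T$ of $F$ *transverse* if
$$\operatorname{codim}(\sigma\cap\tau)=\operatorname{codim}\sigma+\operatorname{codim}\tau$$
whenever the relative interiors of $\sigma\in S^\circ$ and $\tau\in T^\circ$ meet. Codimensions are taken in $F$. Two walls *cross* if their relative interiors meet. Let $\mu(S)$ be the number of maximal cells of $S$.

**Theorem 8.** Let $S,T$ be transverse subdivisions of $F$ with common refinement $R$, and put $\delta=\Phi(R)-\Phi(S)-\Phi(T)$.

(a) We have $\delta\ge0$.

(b) If walls $\sigma\in S$ and $\tau\in T$ cross, then $\delta\ge\Psi_{\sigma\cap\tau}(cd+dc)+\kappa(\sigma)d+\kappa(\tau)d$.

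(c) If $\mu(R)>\mu(S)+\mu(T)-1$, then some wall of $S$ crosses some wall of $T$.

*Proof.* (a) For $j\le m$ define the following subsets of $R^\circ$.

* $V$ consists of the cells whose $T$-carrier is maximal, and $V_j$ is its part of rank at most $j$.
* $Z_j$ consists of the cells whose $S$-carrier has rank at most $j$.
* $N_j=Z_j\setminus V$.

The sheaf $\mathbb R_V$ is the direct sum of the sheaves $\mathbb R_{(R|\tau)^\circ}$ over the maximal cells $\tau\in T$. By (4) it is $m$-CM, so $\mathbb R_{V_j}$ is $j$-CM.

Similarly, $\mathbb R_{Z_j\setminus Z_{j-1}}$ is the direct sum of the sheaves $\mathbb R_{(R|\sigma)^\circ}$ over the cells $\sigma\in S^\circ$ of rank $j$, so it is $j$-CM. Starting from $Z_m=R^\circ$, descending induction with (CM2) shows that $\mathbb R_{Z_j}$ is $j$-CM.

A cell in $V$ has the same rank as its $S$-carrier, so $Z_j\setminus N_j=V_j$. The set $N_j$ is down-closed in $Z_j$. By transversality, its cells have rank at most $j-1$. Applying (CM2) to
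$$0\to\mathbb R_{N_j}\to\mathbb R_{Z_j}\to\mathbb R_{V_j}\to0$$
shows that $\mathbb R_{N_j}$ is $(j-1)$-CM.

For $1\le j<m$, put $E_j=e_j(1_{S^\circ})$ on $S$ and $\nu_j=1_{N_j}+D_{j-1}1_{N_j}$ on $R$. Both are fixed by $D_{j-1}$, and both are $(j-1)$-CM by Lemma 4. The function $1_{Z_j}$ is the pullback of $(1_{S^\circ})_j$, so
$$e_j(1_V)=(D_j-\mathrm{id})(1_{Z_j}-1_{N_j})=\widehat{E_j}+\nu_j.$$
Now $1_{W_R}=\widehat{1_{W_T}}+1_{V_{m-1}}$. Expanding $\Theta_R^{m-1}(1_{V_{m-1}})$ and $\Phi(S)$ by (3), we obtain
$$\begin{aligned}\delta={}&\Bigl[\Theta_R^{m-1}(\widehat{1_{W_T}})-\Theta_T^{m-1}(1_{W_T})\Bigr]\\&+\sum_{j=1}^{m-1}\Bigl(\bigl[\Psi_R^{j-1}(\widehat{E_j})-\Psi_S^{j-1}(E_j)\bigr]+\Psi_R^{j-1}(\nu_j)\Bigr)d\,c^{m-1-j}.\end{aligned}\tag{7}$$
The square brackets are nonnegative by Lemma 6, and $\Psi_R^{j-1}(\nu_j)\ge0$ by Lemma 5. This proves (a).

(b) Put $\rho=\sigma\cap\tau$. It has rank $m-2$ and is a wall of both $R|\sigma$ and $R|\tau$. We bound three terms of (7).

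*The first bracket.* By Lemma 7, $1_{W_T}$ is the sum of $1_\tau$ and an $(m-1)$-good function. By Lemma 6, (2) and Lemma 7, the bracket is at least
$$\Theta_R^{m-1}(\widehat{1_\tau})-\Psi_\tau d=\Phi(R|\tau)c+\kappa(\tau)d\ \ge\ \Psi_\rho\,dc+\kappa(\tau)d.$$

*The bracket with $j=m-1$.* We have $E_{m-1}=1_{<\sigma}+e_{m-1}(1_{W_S}-1_\sigma)$. The last summand is fixed by $D_{m-2}$, and it is $(m-2)$-CM by Lemma 7. By Lemma 6, the bracket is at least $\kappa(\sigma)$.

*The term $\Psi_R^{m-2}(\nu_{m-1})$.* Exactly two cells of $V_{m-1}$ contain $\rho$, namely the two maximal cells $\rho^\pm$ of $R|\sigma$ adjacent to $\rho$. They are walls of $R|\tau^+$ and $R|\tau^-$, where $\tau^\pm$ are the two maximal cells of $T$ containing $\tau$. Lemma 7, applied to these two direct summands, shows that $\mathbb R_{V_{m-1}\setminus\{\rho^+,\rho^-\}}$ is $(m-1)$-CM.

The sheaf $\mathbb R_{\{\rho,\rho^+,\rho^-\}}$ is also $(m-1)$-CM, since each of its complexes is either a surjection $\mathbb R^2\to\mathbb R$ or concentrated in degree $m-1$. By (CM1), $\mathbb R_{V_{m-1}\cup\{\rho\}}$ is $(m-1)$-CM. This sheaf is the quotient of $\mathbb R_{Z_{m-1}}$ by $\mathbb R_{N_{m-1}\setminus\{\rho\}}$, so the latter is $(m-2)$-CM by (CM2). Lemmas 4 and 5 now give
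$$\Psi_R^{m-2}(\nu_{m-1})\ge\Psi_R^{m-2}(1_\rho+1_{\le\rho})=\Psi_\rho c.$$
Substituting the three bounds into (7) proves (b).

(c) By (4), $(D_{m-1}1_{W_S})(\varnothing)=\mu(S)-1$, and likewise for $T$ and $R$. If $N_{m-1}$ were empty, we would have $1_{W_R}=\widehat{1_{W_S}}+\widehat{1_{W_T}}$, and hence $\mu(R)=\mu(S)+\mu(T)-1$.

So $N_{m-1}$ has a maximal element $\rho$. The complex $C(\mathbb R_{N_{m-1}},\rho)$ is $\mathbb R$ in degree $r(\rho)$, so the CM property forces $r(\rho)=m-2$. Both carriers of $\rho$ have positive codimension, and their codimensions add up to $2$. They are therefore crossing walls. ∎

## 4. Piecewise linear shears

Let $B$ be a polytope. Let $L$ be a maximum and $U$ a minimum of finitely many affine forms, with $L\le U$ on $B$. Let $S$ and $T$ be the subdivisions of $B$ into domains of linearity of $L$ and $U$. Their common refinement $R$ is the subdivision induced by $U-L$. For a face $F$ of $B$, put
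$$H_F=\{(x,h):x\in F,\ L(x)\le h\le U(x)\},$$
$$H'_F=\{(x,h):x\in F,\ 0\le h\le U(x)-L(x)\}.$$

Call $F$ *thin* if $L=U$ on $F$, and *thick* otherwise. The empty face is thin. On a thin face, $L=U$ is both convex and concave, hence affine. On a thick face, $U-L$ is concave, nonnegative and not identically zero, so it is positive on the relative interior.

For nonempty faces $G\le F$ of $B$, put
$$\delta_G=\Phi(R|G)-\Phi(S|G)-\Phi(T|G),$$
and let $\Pi[G,F]$ be the cd-index of $[G,F]\times\{0<1\}$. This product is the face lattice of the pyramid over the face figure $F/G$. Hence $\Pi[G,F]\ge\Gamma_{r(F)-r(G)}$, and $\Pi[F,F]=1$.

**Proposition 9.** If $B$ is thick, then
$$\Psi(H'_B)-\Psi(H_B)=\sum_{G\text{ thick}}\delta_G\,\Pi[G,B].\tag{8}$$

*Proof.* Let $F$ be thick of rank $m$, so that $\dim H_F=m$. As in [Fo], sort the proper faces of $H_F$ by the sign of the $h$-coefficient of an exposing functional. They are the graphs of $L$ over cells of $S|F$, the graphs of $U$ over cells of $T|F$, and the polytopes $H_G$ for thick $G<F$. The first two families overlap exactly over the thin faces. Therefore
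$$\Psi(H_F)=\Psi^m_{S|F}(1)+\Psi^m_{T|F}(1)-\Psi^m_{[\varnothing,F]}(1_{\rm thin})+\sum_{G<F\text{ thick}}\Psi(H_G)\,b\,(a-b)^{m-r(G)-1}.$$
The same formula holds for $H'_F$, with $S$ replaced by the trivial subdivision and $T$ by $R$.

Put $\Delta_F=\Psi(H'_F)-\Psi(H_F)$. Subtract the two formulas, and apply (5) to $R|F$, $S|F$ and $T|F$ as refinements of the trivial subdivision. Since $\delta_G=0$ for thin $G$, we get
$$\Delta_F=\sum_{G\le F\text{ thick}}\delta_G\,\Psi_{[G,F]}^{m-r(G)}(1)+\sum_{G'<F\text{ thick}}\Delta_{G'}\,b\,(a-b)^{m-r(G')-1}.$$
On the other hand, sorting the chains of $[G,F]\times\{0<1\}$ by their top element gives
$$\Pi[G,F]=\Psi_{[G,F]}^{m-r(G)}(1)+\sum_{G\le G'<F}\Pi[G,G']\,b\,(a-b)^{m-r(G')-1}.$$
Every face containing a thick face is thick. Induction on $F$ now gives $\Delta_F=\sum_{G\le F\text{ thick}}\delta_G\,\Pi[G,F]$. ∎

## 5. Proof of Theorem 1

Fix $q\in P\setminus(A\cup C)$. We call the passage from $C$ to $C\cup\{q\}$ a *switch*. Let $B$ be the polytope $Q_C$ of the induced marked poset $P'=P\setminus\{q\}$. Define two families of linear forms.

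* The *lower forms* are $x_{p_0}+\dots+x_{p_k}$, for the $C$-chains $p_0<\dots<p_k<q$.
* The *upper forms* are $x_{p_{k+1}}-x_{p_1}-\dots-x_{p_k}$, for the $C$-chains $q<p_1<\dots<p_{k+1}$.

Let $L$ be the maximum of the lower forms and $U$ the minimum of the upper forms. Concatenating a lower and an upper chain and omitting $q$ gives a $C$-chain of $P'$, so $L\le U$ on $B$. The defining inequalities give
$$Q_C=H_B,\qquad Q_{C\cup\{q\}}=H'_B.$$
In particular all the $Q_C$ have the same dimension. For integral $\lambda$, the shear $x_q\mapsto x_q-L(x)$ gives their known Ehrhart equivalence.

### Schedules

A *schedule* is a family of pairs $s_p\le t_p$, for $p\in P'$, such that

* $s_p=t_p$ for every node $p$, with common value $\lambda_p$ if $p\in A$;
* $t_p\le s_{p'}$ whenever $p<p'$.

It determines a point $x$ by $x_p=t_p$ for nodes and $x_p=t_p-s_p$ for $p\in C$. For a chain $p_0<\dots<p_k$ with $p_0$ a node and all other elements in $C$, we have
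$$x_{p_0}+\dots+x_{p_k}=t_{p_k}-\sum_{i<k}(s_{p_{i+1}}-t_{p_i}).\tag{9}$$
Hence $x\in B$. Moreover, the inequality of a $C$-chain is tight at $x$ exactly when all its *gaps* $s_{p_{i+1}}-t_{p_i}$ vanish.

Conversely, every $x\in B$ comes from its *earliest schedule*. Here $t_p(x)$ is the maximum of the left side of (9) over such chains ending at $p$, and $s_p(x)=t_p(x)-x_p$ for $p\in C$. This schedule satisfies $L(x)=\max_{p<q}t_p(x)$. Dually, $x$ has a *latest schedule*, for which $U(x)=\min_{p>q}s_p$.

**Lemma 10.** For every thick face $F$ of $B$, the subdivisions $S|F$ and $T|F$ are transverse.

*Proof.* Write $\operatorname{lin}F$ for the direction space of $F$. We claim that for every $v\in\operatorname{lin}F$ there is $v'\in\operatorname{lin}F$ with
$$v'_p=0\quad(p<q),\qquad v'_p=v_p\quad(p>q).\tag{10}$$
Assume the claim, and let $\sigma$ and $\tau$ be interior cells of $S|F$ and $T|F$. All lower forms are constant along $v'$, so $v'\in\operatorname{lin}\sigma$. All upper forms are constant along $v-v'$, so $v-v'\in\operatorname{lin}\tau$. Thus $\operatorname{lin}\sigma+\operatorname{lin}\tau=\operatorname{lin}F$, which gives transversality.

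To prove the claim we cut at a threshold, as [Fo] does in the admissible case. Fix $x\in\operatorname{relint}F$ and $\theta$ with $L(x)<\theta<U(x)$. Call a $C$-chain *tight* if its inequality is an equality on $F$. Call $p$ *critical* if it is a node or lies on a tight chain.

We use earliest schedules. On a tight chain $p_0<\dots<p_{k+1}$ we have $t_{p_i}=s_{p_{i+1}}$ as functions on $F$. Hence, for $y\in F$ and $1\le i\le k$,
$$s_{p_i}(y)=y_{p_0}+\dots+y_{p_{i-1}}=y_{p_{k+1}}-y_{p_i}-\dots-y_{p_k}.\tag{11}$$
So $s_p$ and $t_p$ are affine on $F$ for every critical $p$.

For an affine function $g$ on $F$, let $g^\sharp$ be its derivative along $v$ if $g(x)>\theta$, and $0$ otherwise. Define
$$v'_p=\begin{cases}t_p^\sharp&\text{if $p$ is a node},\\ t_p^\sharp-s_p^\sharp&\text{if $p\in C$ is critical},\\ v_p&\text{if $p$ is not critical and }p>q,\\ 0&\text{otherwise.}\end{cases}$$
If $p<q$ is critical, then $s_p(x)\le t_p(x)\le L(x)<\theta$. If $p>q$ is critical, then $s_p$ agrees on $F$ with an upper form: this follows from (11) for $p\in C$, and is clear for nodes. So in this case $t_p(x)\ge s_p(x)\ge U(x)>\theta$. This proves (10).

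It remains to check the three kinds of equations that define $\operatorname{lin}F$.

* If $p\in A$, then $t_p$ is constant, so $v'_p=0$.
* Suppose that $p\in C$ and its coordinate vanishes on $F$. Then $s_p=t_p$ on $F$ and $v_p=0$. So $v'_p=0$, whether or not $p$ is critical.
* On a tight chain we have $t_{p_i}^\sharp=s_{p_{i+1}}^\sharp$ for all $i$. Hence $v'_{p_0}+\dots+v'_{p_k}$ telescopes to $v'_{p_{k+1}}$.

Thus $v'\in\operatorname{lin}F$. ∎

**Proof of Theorem 1(a).** It suffices to treat one switch. If $B$ is thin, then $H_B$ and $H'_B$ are both affinely isomorphic to $B$. Otherwise, every summand in (8) is nonnegative by Lemma 10 and Theorem 8(a). ∎

**Lemma 11.** If $B$ is thick, then $\mu(R)=\mu(S)\mu(T)$.

*Proof.* Let $\sigma\in S$ and $\tau\in T$ be maximal, and choose $x\in\operatorname{relint}\sigma$ and $y\in\operatorname{relint}\tau$. We show that $\sigma\cap\tau$ is full-dimensional in $B$.

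Let $\alpha$ be the largest marking below $q$ and $\beta$ the smallest marking above $q$. On $B$ we have $\alpha\le L\le U\le\beta$, so $\alpha<\beta$. Choose strictly increasing maps $\varphi,\psi:\mathbb R\to\mathbb R$ with $\varphi\le\mathrm{id}\le\psi$, such that $\varphi$ fixes $(-\infty,\alpha]$ pointwise, $\psi$ fixes $[\beta,\infty)$ pointwise, and $\varphi(\beta)<\psi(\alpha)$.

Define a schedule as follows. Below $q$, apply $\varphi$ to the earliest schedule of $x$. Above $q$, apply $\psi$ to the latest schedule of $y$. On $A$, use $\lambda$. By the choice of $\varphi$ and $\psi$, these assignments agree where they overlap and satisfy all the schedule inequalities among the elements assigned so far. For each remaining $p$, let $s_p=t_p$ be the largest $t$-value of those assigned elements that lie below $p$. This is a schedule; let $z\in B$ be its point.

By (9), a lower form is maximal at $x$ exactly when its chain $p_0<\dots<p_k$ has no gaps and $t_{p_k}=\max_{p<q}t_p$. This condition is unchanged by $\varphi$, and at least one chain satisfies it. By (9) again, the same lower forms are maximal at $z$ as at $x$.

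All these forms agree with $L$ on the full-dimensional cell $\sigma$, so they agree with each other on $B$. Hence a neighbourhood of $z$ in $B$ lies in $\sigma$. Dually, a neighbourhood of $z$ in $B$ lies in $\tau$. ∎

**Proof of Theorem 1(b).** Pass from $C$ to $C'$ by switches. Suppose that in some switch $L$ is affine on $B$. Then $L$ equals one lower form $\ell$ on $B$, and $x_q\mapsto x_q-\ell(x)$ maps $H_B$ onto $H'_B$. Similarly, if $U$ is affine on $B$, it equals an upper form $u$, and $x_q\mapsto u(x)-x_q$ maps $H_B$ onto $H'_B$. Both maps are unimodular. If every switch is of one of these two kinds, their composite is the required equivalence.

Otherwise some switch has $\mu(S),\mu(T)\ge2$. Then $B$ is thick and has dimension $n-1$. By Lemma 11 and Theorem 8(c), there are crossing walls $\sigma$ and $\tau$, and $\dim(\sigma\cap\tau)=n-3$. By Theorem 8(b) and [BE], the summand $\delta_B$ of (8) is at least $\Gamma_{n-3}(cd+dc)$. All other summands and all other switches contribute nonnegatively.

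The statement about facets follows because the coefficient of $c^{n-2}d$ in the cd-index is $f_{n-1}-2$. ∎

## 6. Proof of Theorem 2

Let $p_1,p_2<q<p_3,p_4$ be a copy of $X$ in $P$. Since Theorem 1(a) needs no admissibility, we may switch $q$ last and bound the gain at that switch. Its base is $B=\mathcal C(P\setminus\{q\})$. The functions $L$ and $1-U$ are the largest chain sums below and above $q$. For $j\ge0$ put
$$\gamma_j=\sum_{i=0}^j\binom{j+1}{i}\Gamma_{i+1}\,d\,\Gamma_{j-i},\qquad \varepsilon_j=\Gamma_{j+2}(cd+dc)+2\gamma_jd.$$

**The lower bound.** Let $\{p_1,\dots,p_4\}\subseteq Y\subseteq P\setminus\{q\}$ with $|Y|=j+4$. Let $G=\mathcal C(Y)$ be the corresponding coordinate face of $B$. It is thick, because $L(0)=0$ and $U(0)=1$.

The subdivisions $S|G$ and $T|G$ are cut out by fans in disjoint sets of coordinates, namely those below $q$ and those above $q$. Both fans have a wall, because $\max(x_{p_1},x_{p_2})$ and $\max(x_{p_3},x_{p_4})$ are not linear. Near the origin, $G$ coincides with the orthant $\mathbb R_{\ge0}^Y$. So there are crossing walls $\sigma\in S|G$ and $\tau\in T|G$. They have dimension $j+3$, and $\dim(\sigma\cap\tau)=j+2$.

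All coordinates below $q$ vanish on the square $\mathcal C(\{p_3,p_4\})$, so $\sigma$ contains this square. The square is a face of $G$, hence of $\sigma$. Its face figure in $\sigma$ is a $j$-polytope. So at least $\binom{j+1}{i}$ faces $\eta$ of $\sigma$ of dimension $i+2$ contain the square.

Since $U$ is not affine on the square, each such $R|\eta$ has a wall. Lemma 7 and [BE] give $\Phi(R|\eta)\ge\Gamma_{i+1}d$. Also $\Psi[\eta,\sigma]\ge\Gamma_{j-i}$ for $i\le j$. By (6), $\kappa(\sigma)\ge\gamma_j$, and symmetrically $\kappa(\tau)\ge\gamma_j$.

Theorem 8(b) now gives $\delta_G\ge\varepsilon_j$. Summing over $Y$ in (8), we obtain
$$\Psi(\mathcal C(P))-\Psi(\mathcal O(P))\ \ge\ \sum_{j=0}^{n-5}\binom{n-5}{j}\varepsilon_j\,\Gamma_{n-5-j}.\tag{12}$$

**Evaluating the sum.** The definition of $\operatorname{Pyr}$ gives, for all cd-polynomials $u$ and $v$,
$$\operatorname{Pyr}(udv)=\operatorname{Pyr}(u)\,dv+ud\operatorname{Pyr}(v),$$
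$$\operatorname{Pyr}\bigl(u(cd+dc)v\bigr)=\operatorname{Pyr}(u)(cd+dc)v+u(cd+dc)\operatorname{Pyr}(v)+2ud^2v.$$
We have $\operatorname{Pyr}(\Gamma_k)=\Gamma_{k+1}$. So the first identity and Pascal's rule give $\gamma_{j+1}=\operatorname{Pyr}(\gamma_j)+\Gamma_{j+2}d$. The two identities then give
$$\operatorname{Pyr}(\varepsilon_jv)=\varepsilon_{j+1}v+\varepsilon_j\operatorname{Pyr}(v).$$
By induction on $n$, the right side of (12) equals $\operatorname{Pyr}^{\,n-5}(\varepsilon_0)$. Finally,
$$\varepsilon_0=(c^2+d)(cd+dc)+2cd^2=c^3d+c^2dc+dcd+d^2c+2cd^2.$$
This proves the inequality.

**Sharpness.** The polytope $\mathcal O(X)$ is the join of two squares. The polytope $\mathcal C(X)$ is the pyramid over the 4-polytope $\mathcal C(X\setminus\{q\})$. The latter has f-vector $(7,17,18,8)$, and its facets are four tetrahedra and four square pyramids, so its cd-index is $c^4+5dc^2+10cdc+6c^2d+10d^2$. Counting flags in the join, and applying $\operatorname{Pyr}$ for the pyramid, gives
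$$\Psi(\mathcal O(X))=c^5+6dc^3+16cdc^2+16c^2dc+6c^3d+24d^2c+20dcd+24cd^2,$$
$$\Psi(\mathcal C(X))=c^5+6dc^3+16cdc^2+17c^2dc+7c^3d+25d^2c+21dcd+26cd^2.$$
The difference is $\varepsilon_0$. Adjoining a new maximum to a poset replaces both its order polytope and its chain polytope by pyramids over them. Doing this $n-5$ times to $X$ gives the difference $\operatorname{Pyr}^{\,n-5}(\varepsilon_0)$. ∎
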